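\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Even Symmetry of Allen-Cahn Traveling Waves]
{A Short Proof of the Even Symmetry of Allen-Cahn Traveling Waves in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gui's theorem that monotone traveling waves
of the balanced Allen-Cahn equation in the plane are even. It uses one
integral identity and the maximum principle, and needs no asymptotic
formula for the level sets.
\end{abstract}

\maketitle

\section{Introduction}

Curved traveling fronts are among the basic patterns of reaction
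diffusion equations, and symmetry is often the first step in their
classification. This paper deals with fronts $v(x,y,t)=u(x,y-ct)$ of
speed $c>0$ for the Allen-Cahn equation $v_t=\Delta v-F'(v)$ in the
plane. The potential $F\in C^2([-1,1])$ is balanced, in the sense that
\begin{equation}\label{potential}
F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F>0\ \text{ in }(-1,1).
\end{equation}
The model case is $F(u)=\frac14(1-u^2)^2$. The profile $u\in C^2(\R^2)$
solves
\begin{equation}\label{wave}
u_{xx}+u_{yy}+cu_y=F'(u),\qquad |u|\le1,\qquad (x,y)\in\R^2 .
\end{equation}
We consider profiles which increase from one well to the other:
\begin{equation}\label{monotone}
u_y>0\ \text{ in }\R^2,\qquad
\lim_{y\to\pm\infty}u(x,y)=\pm1\ \text{ for each }x\in\R .
\end{equation}
No uniformity in $x$ is assumed. The one dimensional transition layer
is the solution $g$ of $g'=\sqrt{2F(g)}$, $g(0)=0$. It is an increasing
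diffeomorphism of $\R$ onto $(-1,1)$, and its energy is
$\be:=\int_{-1}^1\sqrt{2F(s)}\,ds$.

For a balanced double well potential, fronts of every positive speed
were constructed in \cite{cghnr}. We recall the planar case as
background only.

\begin{theorema}[Chen, Guo, Hamel, Ninomiya, Roquejoffre, 2007]
For each $c>0$, problem \eqref{wave}, \eqref{monotone} has a solution
which is even in $x$ and decreasing in $|x|$. Its zero level set is
asymptotically a hyperbolic cosine curve.
\end{theorema}

Gui \cite[Theorem 1.1]{gui} proved that every solution has this
symmetry, when $F$ is $C^3$ and has only one critical point in $(-1,1)$.
His proof projects $u(\cdot,y)$ onto a family of two-layer profiles,
controls the remainder by a spectral gap, and derives a system of
differential equations for the positions of the layers. The system shows
that the midpoint of the layers converges as $y\to\infty$, and the moving
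plane method is then run up to this limit. A parabolic counterpart is due
to Gui and Zhang \cite{gz}.

In $\R^3$ there are fronts without axial symmetry (Taniguchi
\cite{tani}). Recently J.~Chen and Gui \cite{cg} showed that every
monotone front in $\R^3$ has a vertical plane of symmetry. They deduce the
planar theorem for all $C^3$ potentials satisfying \eqref{potential}, and
they also prove uniqueness in the plane. Their symmetry proof goes through
tangent flows at infinity and estimates of Gaussian moments, and it too
establishes the convergence of the midpoint.

Our purpose is to show that the planar theorem can be proved without
studying the midpoint.

\begin{theorem}\label{main}
Let $F\in C^2([-1,1])$ satisfy \eqref{potential}, let $c>0$, and let $u$
solve \eqref{wave}, \eqref{monotone}. Then, after a translation in $x$,
$$
u(x,y)=u(-x,y)\ \text{ in }\R^2,\qquad u_x(x,y)<0\ \text{ for }x>0 .
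$$
\end{theorem}

The idea is as follows. Fix any vertical line. At a large height, $u$ and
its reflection in this line are close, on the right of the line, to two
translates of $g(-x)$. Translates are ordered, so $u$ and its reflection
are ordered there up to a small error. The order may a priori depend on
the height, but one of the two orders occurs along a sequence of heights
tending to infinity. We show that this already forces the exact order in
the whole half plane. The theorem then follows from the Hopf lemma,
applied on a line through a zero of $u_x$.

The integral identity in Subsection 2.1 and the analysis of translation
limits come from \cite[Section 2.1]{gui}; see also \cite{gui-ham} and
\cite[Section 2]{cg}. We prove what we need of them. Trading a small error
in amplitude for a small shift of the front is the device of Fife and
McLeod \cite{fm}, and we combine it with reflection \cite{gnn} and sliding
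\cite{bn}. The step which appears to be new is Lemma \ref{sliding}, where
the line of reflection is bent to follow the shift. It replaces the
exponential decay estimates, the reduction to differential equations and
the moving plane procedure of \cite{gui}. It does not yield the
asymptotic formulas of \cite{gui} or the uniqueness theorem of \cite{cg}.

Section 2 contains the proof of Theorem \ref{main}. In Section 3, which
is not needed for that proof, we check that \eqref{monotone} can be
relaxed as in \cite{cg}.

\section{Even Symmetry of Monotone Traveling Waves}

In this section $F$ and $u$ are as in Theorem \ref{main}; in particular
$|u|<1$. We first describe $u$ at infinity, then compare it with its
reflection at large heights, and finally extend the comparison to a half
plane. Horizontal translates of $u$ and their reflections satisfy the same
hypotheses, so each lemma applies to them as well.

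We use two standard facts (see \cite{gt}). First, by interior estimates,
$u$ is bounded in $C^{2,\alpha}(\R^2)$, so any sequence of translates of
$u$ has a subsequence converging in $C^2_{loc}$ to a solution of
\eqref{wave}. Together with \eqref{monotone}, this shows that $u\to\pm1$
and $\nabla u\to0$ as $y\to\pm\infty$, locally uniformly in $x$. Second,
the difference $W$ of two solutions of \eqref{wave} satisfies
$\Delta W+cW_y=qW$ with $q$ bounded. If $W\ge0$ and $W\not\equiv0$ in
$\{x\ge0\}$, then $W>0$ for $x>0$ (strong maximum principle), and $W_x>0$
at every zero of $W$ on $\{x=0\}$ (Hopf lemma).

\subsection{The solution at infinity}

\begin{lemma}\label{limits}
The functions $u_y$, $u_{xy}$ and $|u_x|-\sqrt{2F(u)}$ tend to zero as
$|x|+|y|\to\infty$.
\end{lemma}

\begin{proof}
Put
$$
h(x,t)=\int_{-\infty}^t u_xu_y\,dy,\qquad h(x)=h(x,+\infty).
$$
Since $u_y>0$ and $\int_\R u_y\,dy\le2$, we have $|h|\le M:=2\sup|u_x|$.
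Equation \eqref{wave} gives
$$
\partial_x(u_xu_y)+cu_y^2
=\partial_y\Bigl(F(u)+\tfrac12u_x^2-\tfrac12u_y^2\Bigr).
$$
Integration over $(a,b)\times(-\infty,t)$ yields
\begin{equation}\label{identity}
h(b,t)-h(a,t)+c\int_a^b\!\!\int_{-\infty}^t u_y^2\,dy\,dx
=\int_a^b\Bigl(F(u)+\tfrac12u_x^2-\tfrac12u_y^2\Bigr)(x,t)\,dx,
\end{equation}
and letting $t\to+\infty$ we obtain
\begin{equation}\label{decreasing}
h(a)-h(b)=c\int_a^b\!\!\int_\R u_y^2\,dy\,dx>0,\qquad a<b .
\end{equation}
Hence $c\int_{\R^2}u_y^2\le2M$, and the right side of \eqref{identity} is
at most $4M$ for all $a<b$ and all $t$.

Let $U$ be a $C^2_{loc}$ limit of translates $u(\cdot+z_n)$ with
$|z_n|\to\infty$. The two bounds just obtained give $U_y\equiv0$ and
$\int_\R\bigl(F(U)+\frac12U_x^2\bigr)dx\le4M$. Since $U_{xx}=F'(U)$, the
function $\frac12U_x^2-F(U)$ is constant. It is integrable over $\R$, so
it is zero. Thus $U_y$, $U_{xy}$ and $|U_x|-\sqrt{2F(U)}$ vanish for every
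such limit, which proves the lemma.
\end{proof}

The monotonicity of $h$ also determines the sign of $u_x$.

\begin{lemma}\label{ends}
We have
\begin{equation}\label{firstorder}
u_x+\sgn(x)\sqrt{2F(u)}\to0\qquad\text{as }|x|+|y|\to\infty .
\end{equation}
Moreover, the set $\{u\ge s,\ y\le Y\}$ is compact for all $s\in(-1,1)$
and $Y\in\R$. In particular, $u(x,y)\to-1$ as $|x|\to\infty$ for each $y$.
\end{lemma}

\begin{proof}
By \eqref{monotone}, each level set $\{u=s\}$, $|s|<1$, is the graph of a
$C^1$ function $y=\gamma_s(x)$, $x\in\R$. Fix $r\in(0,1)$. By Lemma
\ref{limits}, if $R$ is large then $u_x$ does not vanish on the two sets
$$
\{|u|\le r,\ \pm x\ge R\}
=\{\gamma_{-r}(x)\le y\le\gamma_r(x),\ \pm x\ge R\}.
$$
Each set is connected, so $u_x$ has a constant sign $\sigma_\pm$ on it.
These signs do not depend on $r$, because the sets contain the two ends of
the graph of $\gamma_0$. Where $|u|>r$, the quantity $\sqrt{2F(u)}$ is
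small if $r$ is close to $1$. Hence Lemma \ref{limits} gives
$$
u_x-\sigma_\pm\sqrt{2F(u)}\to0\qquad
\text{as }x\to\pm\infty,\text{ uniformly in }y .
$$
Multiplying by $u_y$ and integrating in $y$, we find
$h(\pm\infty)=\sigma_\pm\be$. By \eqref{decreasing}, $h$ is strictly
decreasing, so $\sigma_+=-1$ and $\sigma_-=1$. This proves
\eqref{firstorder}, since for bounded $x$ both of its terms tend to zero
as $|y|\to\infty$.

As $x\to\pm\infty$ along the graph of $\gamma_s$, we now have
$u_x\to\mp\sqrt{2F(s)}$ and $0<u_y\to0$, so that
$\gamma_s'=-u_x/u_y\to\pm\infty$. Therefore $\gamma_s(x)\to+\infty$ as
$|x|\to\infty$, and $\{u\ge s,\ y\le Y\}=\{\gamma_s(x)\le y\le Y\}$ is
compact.
\end{proof}

\subsection{Approximate order at large heights}

\begin{lemma}\label{order}
After replacing $u(x,y)$ by $u(-x,y)$ if necessary, there are sequences
$Y_n\to+\infty$ and $0<\eps_n\to0$ such that
\begin{equation}\label{approx}
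u(x,Y_n)\le u(-x,Y_n)+\eps_n^2\qquad\text{for all }x\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$ and let $f(x)=u(x,Y)$, $x\ge0$. Below, $o(1)$ refers to
$Y\to+\infty$ and is uniform in $x$. For large $Y$ we have $f(0)>r$ and
$f(+\infty)=-1$, and by \eqref{firstorder} $f'<0$ wherever $|f|\le r$.
Hence $f$ has exactly one zero $k_+=k_+(Y)$, and $\{|f|\le r\}$ is an
interval $I$, with $f>r$ on its left and $f<-r$ on its right. On $I$ the
function $g^{-1}\circ f$ is bounded independently of $Y$, and
$$
(g^{-1}\circ f)'=\frac{f'}{\sqrt{2F(f)}}=-1+o(1).
$$
So $I$ has bounded length, and $f(x)=g(k_+-x)+o(1)$ on $I$. Since $g$ is
monotone, it follows that $|f(x)-g(k_+-x)|\le1-r+o(1)$ outside $I$.
As $r$ is arbitrary, and the same argument applies to $u(-x,y)$, there are
numbers $k_\pm(Y)$ with
$$
\sup_{x\ge0}\bigl|u(\pm x,Y)-g(k_\pm(Y)-x)\bigr|\to0
\qquad\text{as }Y\to+\infty .
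$$
After a reflection if necessary, $k_+\le k_-$ along a sequence
$Y_n\to+\infty$. Since $g$ is increasing, \eqref{approx} follows.
\end{proof}

\subsection{The sliding procedure}

The next lemma removes the error in \eqref{approx}. No relation between
$\eps_n$ and $Y_n$ is required.

\begin{lemma}\label{sliding}
If \eqref{approx} holds with $Y_n\to+\infty$ and $0<\eps_n\to0$, then
$u(x,y)\le u(-x,y)$ for all $x\ge0$ and $y\in\R$.
\end{lemma}

\begin{proof}
We may assume that $\eps_n\le1\le Y_n$. Since $c>0$, $F''(\pm1)>0$ and
$F>0$ in $(-1,1)$, we can fix $A>0$ so large that
\begin{equation}\label{choiceA}
\min_{|s|\le1}\Bigl(F''(s)+cA\sqrt{2F(s)}\Bigr)>0 .
\end{equation}
For $y\le Y_n$ define an error $p_n$ and a shift $\xi_n$ by
$$
p_n(y)=\eps_n^2\Bigl(e^{\eps_n(y-Y_n)}+\frac1{Y_n}\Bigr),\qquad
\xi_n(y)=A\int_y^{Y_n}p_n(t)\,dt .
$$
Then $p_n$, $p_n'/p_n$ and $p_n''/p_n$ tend to zero uniformly. Also
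$0\le\xi_n(y)\le A\eps_n+A\eps_n^2(1-y/Y_n)$, so $\xi_n\to0$ uniformly
when $y$ is bounded below. For $\tau\ge0$ consider
$$
Z_n(x,y,\tau)=u\bigl(x+\xi_n(y),\,y-\tau\bigr)-u(-x,y)-p_n(y)
$$
for $(x,y)$ in the region
$$
D_n=\bigl\{y\le Y_n,\ x\ge-\tfrac12\xi_n(y)\bigr\}.
$$

\medskip\noindent\emph{Step 1. There is an interior contact point.}
For every $\tau\ge0$ we have $Z_n<0$ on $\partial D_n$. On the curved side
this holds because $x+\xi_n(y)=-x$ and $u_y>0$. On the top it follows from
$\xi_n(Y_n)=0$, $u_y>0$, \eqref{approx} and $p_n(Y_n)>\eps_n^2$.

Let $K_n=\{(x,y,\tau)\in D_n\times[0,\infty):Z_n\ge0\}$. On $K_n$ we have
$$
u\bigl(x+\xi_n(y),y-\tau\bigr)\ge-1+\eps_n^2/Y_n,\qquad
y-\tau\le y\le Y_n .
$$
By Lemma \ref{ends}, the point $(x+\xi_n(y),y-\tau)$ stays in a compact
set. Hence $y$, $\tau$ and $x$ are bounded on $K_n$, and $K_n$ is compact.
If $K_n$ is empty for infinitely many $n$, the lemma follows by letting
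$n\to\infty$ in $Z_n(x,y,0)<0$. Otherwise, for large $n$, choose
$(x_n,y_n,\tau_n)\in K_n$ with $\tau_n$ maximal. Then
\begin{equation}\label{contact}
Z_n(\cdot,\cdot,\tau_n)\le0\ \text{ in }D_n,\qquad Z_n(x_n,y_n,\tau_n)=0,
\end{equation}
and $(x_n,y_n)$ is an interior point of $D_n$.

\medskip\noindent\emph{Step 2. The contact points stay bounded.}
Let $P_n=(x_n+\xi_n(y_n),\,y_n-\tau_n)$. Its first coordinate is positive
by the definition of $D_n$, and \eqref{contact} gives
$u(-x_n,y_n)=u(P_n)-p_n(y_n)$. At the interior maximum $(x_n,y_n)$ we have
$(\Delta+c\partial_y)Z_n\le0$. By \eqref{wave} and $\xi_n'=-Ap_n$, this
reads
$$
F'(u)-F'(u-p_n)-A(p_n'+cp_n)u_x-2Ap_nu_{xy}+A^2p_n^2u_{xx}-p_n''-cp_n'\le0,
$$
where $u$ and its derivatives are evaluated at $P_n$, and $p_n$ and its
derivatives at $y_n$. Divide by $p_n$. Since $u$ is bounded in $C^2$ and
$F''$ is uniformly continuous, we obtain
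$$
\bigl(F''(u)-cAu_x-2Au_{xy}\bigr)(P_n)\le o(1)\qquad\text{as }n\to\infty .
$$
If $|P_n|\to\infty$ along a subsequence, then by Lemma \ref{limits} and
\eqref{firstorder} the left side equals
$\bigl(F''(u)+cA\sqrt{2F(u)}\bigr)(P_n)+o(1)$, which contradicts
\eqref{choiceA}. So $P_n$ is bounded.

It follows that $y_n\ge y_n-\tau_n$ is bounded below, so $\xi_n(y_n)\to0$
and $x_n$ is bounded. Moreover $u(-x_n,y_n)<u(P_n)$ stays away from $1$,
so $y_n$ is bounded above. Therefore $\tau_n$ is bounded too.

\medskip\noindent\emph{Step 3. Passage to the limit.}
Along a subsequence, $(x_n,y_n,\tau_n)\to(\bar x,\bar y,\bar\tau)$ with
$\bar x\ge0$ and $\bar\tau\ge0$. By \eqref{contact}, the function
$$
W(x,y)=u(-x,y)-u(x,y-\bar\tau)
$$
is nonnegative in $\{x\ge0\}$ and vanishes at $(\bar x,\bar y)$. If
$\bar\tau>0$, then $W>0$ on $\{x=0\}$ because $u_y>0$, and the strong
maximum principle gives $W>0$ in all of $\{x\ge0\}$. This is impossible.
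Hence $\bar\tau=0$, and $W\ge0$ is the desired inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\lambda\in\R$. Lemmas \ref{order} and \ref{sliding}, applied to
$u(\lambda+x,y)$, show that
$$
w_\lambda(x,y)=u(\lambda+x,y)-u(\lambda-x,y)
$$
does not change sign in $\{x\ge0\}$. We have $w_\lambda(0,y)=0$ and
$\partial_xw_\lambda(0,y)=2u_x(\lambda,y)$. By the Hopf lemma, if $u_x$
vanishes at one point of the line $x=\lambda$, then $w_\lambda\equiv0$,
that is, $u$ is symmetric about this line.

The function $u(\cdot,0)$ is greater than $-1$ and tends to $-1$ at both
ends, so it attains a maximum. Translate a maximum point to $x=0$. Then
$u$ is even in $x$. If $u_x$ vanished at a point with $x=\lambda>0$, then
$u$ would have a second line of symmetry and would be $2\lambda$-periodic
in $x$, contrary to $u(+\infty,0)=-1<u(0,0)$. Thus $u_x$ has a strict sign
in $\{x>0\}$, and the same inequality shows that this sign is negative.
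\qed

\section{Traveling Waves under a Weaker Limit Condition}

The conclusion of Theorem \ref{main} also holds under the weaker
assumptions used in \cite{cg}, because they imply \eqref{monotone}. This
implication is known (\cite[Section 2]{cg}; compare
\cite[Theorem 4.1]{gui}). In the plane it follows from the identity of
Subsection 2.1.

\begin{proposition}
Let $F$ satisfy \eqref{potential}, let $c>0$, and let $u$ solve
\eqref{wave} with $|u|<1$ and $u_y\ge0$. If $u(x_*,y)\to1$ as
$y\to+\infty$ for one $x_*\in\R$, then \eqref{monotone} holds.
\end{proposition}

\begin{proof}
The limits $u^\pm(x)=\lim_{y\to\pm\infty}u(x,y)$ solve $U''=F'(U)$. Since
$u^+$ attains its maximum value $1$, uniqueness for this equation gives
$u^+\equiv1$. Hence $u_y\not\equiv0$, and $u_y>0$ by the strong maximum
principle for the linearized equation.

Let $E=F(u^-)+\frac12(u^-_x)^2$. The left side of \eqref{identity} now
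contains the additional term $\int_a^bE\,dx$, and \eqref{decreasing}
becomes
\begin{equation}\label{withE}
h(a)-h(b)=c\int_a^b\!\!\int_\R u_y^2\,dy\,dx+\int_a^bE\,dx .
\end{equation}
The right side of \eqref{identity} is therefore still at most $4M$, and
the proof of Lemma \ref{limits} goes through. Moreover $E$ is integrable,
so $(u^-_x)^2=2F(u^-)$. If $u^-\not\equiv-1$, then $u^-$ is a translate of
$g(x)$ or $g(-x)$, and $\int_\R E\,dx=\be$. By Lemma \ref{limits},
$$
|h(x)|\le\int_{u^-(x)}^1\sqrt{2F(s)}\,ds+o(1)\qquad\text{as }|x|\to\infty .
$$
The right side tends to $0$ at one end of $\R$ and to $\be$ at the other.
Then \eqref{withE} gives $c\int_{\R^2}u_y^2+\be\le\be$, contrary to
$u_y>0$. Hence $u^-\equiv-1$.
\end{proof}

\end{document}
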